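\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{identity}{Identity}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On norms and expectation values by Separation of Variables:\\
the quantum Toda chain in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the closed quantum Toda chain with $N$ particles. Separation of
Variables (SoV) expresses its norms and matrix elements as $(N-1)$-fold
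integrals, whose large-$N$ behaviour is an open problem. We solve this problem
for the ground state, at every value of the coupling. Adapting a transformation
introduced by Pei and Terras for the antiperiodic XXZ chain, we rewrite the
integrals as determinants labelled by the Floquet exponents of the Baxter
equation. For the norm this gives an exact Gaudin formula. We then obtain the
asymptotics of the ground state norm, including the constant factor, and the
limits of multiplicative observables of the separated variables in terms of
Fredholm determinants. In particular, we compute the momentum distribution of
a particle in the infinite Toda lattice.
\end{abstract}

\tableofcontents

\section{Introduction}

The quantum Toda chain is the standard example of an integrable model without
a reference state. Sutherland \cite{Sut78} proposed a description of its
thermodynamic limit by an asymptotic Bethe Ansatz. The exact quantization
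conditions go back to Gutzwiller \cite{Gut81} and to Pasquier and Gaudin
\cite{PasG92}, and it is for this model that Sklyanin \cite{Skl85} developed the
quantum \emph{Separation of Variables} (SoV). The eigenfunctions were
constructed in \cite{KhaL99}. Their completeness and the unitarity of the SoV
transform are established in \cite{An09,Koz15}. Nekrasov and Shatashvili
\cite{NekS09} expressed the quantization conditions through a Yang--Yang
function, and their proposal was derived by Kozlowski and Teschner
\cite{KozT10}. The relation with Sutherland's equations is discussed in
\cite{SidS97}.

Much less is known beyond the spectrum. In models solvable by the algebraic
Bethe Ansatz, norms and scalar products are determinants labelled by the Bethe
roots \cite{Kor82,Sla89}. When the roots condense, these turn into Fredholm
determinants, see for instance \cite{KitKMST09}. For the Toda chain, SoV gives
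instead multiple integrals \cite{Smi98,Bab04,Koz13}, the simplest being the
norm
\begin{equation}\label{intro}
 \int_{\R^{N-1}}\prod_{a<b}(y_a-y_b)\sinh\pi(y_a-y_b)\,\prod_a Q(y_a)^2\,dy_a ,
\end{equation}
where $Q$ solves the Baxter equation. Such an integral is a determinant of
deformed Abelian integrals \cite{Smi98}, but no thermodynamic limit can be read
off from this determinant.

The large-$N$ analysis of SoV integrals, with the Toda chain as a guiding
example, was put forward by Borot, Guionnet and Kozlowski \cite{BorGK16}. They
obtained the asymptotic expansion of a model integral with a smooth strictly
convex potential. The actual integral \eqref{intro} lies outside that
framework: the function $Q$ depends on $N$, is known only implicitly, and has
infinitely many real zeros. To our knowledge, neither the asymptotics of
\eqref{intro} nor the limit of the expectation values that it normalizes has
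been obtained.

A related obstruction was removed by Pei and Terras \cite{PeiT20} for the
antiperiodic XXZ chain. There, the SoV determinant is labelled by auxiliary
data, the inhomogeneities, and $Q$ is not a polynomial of the usual kind. Their
idea is to multiply the matrix by Cauchy-type matrices adapted to the states,
and to evaluate the new entries by residues, so that rows and columns become
labelled by Bethe roots. We show here that this idea also works for the Toda
chain. The zeros of $Q$ are infinite in number and cannot serve as labels. We
use instead the $N$ Floquet exponents $\delta_k$, which are the zeros of the
quantum Wronskian. The transformed matrix is a diagonal matrix of order $N$ plus
the values of a smooth kernel, and its limit can be taken rigorously.

In this way we obtain a Gaudin formula at finite $N$. For the ground state and
for any coupling, we obtain the asymptotics of \eqref{intro} up to a factor
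$1+o(1)$, as well as the momentum distribution of a particle. No assumption on
the condensation of the exponents is made: it is proved along the way.

Section~\ref{s-model} defines the model, and Section~\ref{s-sov} collects the
known results that we use. Our results are stated in Section~\ref{s-res}. They
are proved in Section~\ref{s-fin} for finite $N$, and in Section~\ref{s-lim} for
the thermodynamic limit.

\section{The Toda chain in the QISM framework}\label{s-model}

For $N\ge2$ and $\Lambda>0$, the Hamiltonian is
\begin{equation}
 H=\frac12\sum_{n=1}^Np_n^2+\Lambda^2\sum_{n=1}^Ne^{q_n-q_{n+1}},\qquad
 p_n=-i\frac{\partial}{\partial q_n},\qquad q_{N+1}=q_1 .
\end{equation}
Planck's constant has been absorbed into $\Lambda$. We work at zero total
momentum, so that the space of states $\mathcal H$ is the $L^2$ space of the
relative coordinates. On $\mathcal H$ the spectrum of $H$ is discrete and its
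lowest eigenvalue is simple.

In the Quantum Inverse Scattering Method (QISM), $H$ belongs to the commuting
family generated by the transfer matrix
\begin{equation}
 \mathcal T(\lambda)=\operatorname{tr}\big[L_N(\lambda)\cdots L_1(\lambda)\big],
 \qquad
 L_n(\lambda)=\begin{pmatrix}\lambda-p_n&\Lambda e^{-q_n}\\
 -\Lambda e^{q_n}&0\end{pmatrix}.
\end{equation}
On $\mathcal H$, its eigenvalues are polynomials
\begin{equation}\label{tform}
 t(\lambda)=\lambda^N+\sum_{j=0}^{N-2}t_j\lambda^j,
\end{equation}
and the energy is $E=-t_{N-2}$.

\section{Diagonalisation of the transfer matrix by Separation of Variables}
\label{s-sov}

We say that an entire function has \emph{type} $\gamma$ if, in each horizontal
strip, it is $O(|\lambda|^Ce^{\gamma|\Re\lambda|})$ at infinity for some $C$. We
set
\[
 m(y)=\prod_{1\le a<b\le N-1}(y_a-y_b)\sinh\pi(y_a-y_b).
\]

\begin{theorem}[\cite{Skl85,KhaL99,An09,Koz15}]\label{th-sov}
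(Characterisation of the eigenstates)

There is an isomorphism, unitary up to a constant factor, from $\mathcal H$ onto
the symmetric functions of $L^2(\R^{N-1},m(y)dy)$, under which $p_N$ becomes
multiplication by $-\sum_ay_a$. Let $t$ be of the form \eqref{tform}, and let
$Q\ne0$ be an entire function of type $-N\pi/2$ such that
\begin{equation}\label{TQ}
 t(\lambda)Q(\lambda)=\Lambda^N\big[i^NQ(\lambda+i)+i^{-N}Q(\lambda-i)\big].
\end{equation}
Then $\prod_aQ(y_a)$ represents an eigenstate of $\mathcal T(\lambda)$ with
eigenvalue $t(\lambda)$. All eigenstates are obtained in this way.
\end{theorem}

\begin{theorem}[\cite{Gut81,PasG92,KozT10}]\label{th-U}
(Solutions of the Baxter equation)

Let $t$ be any polynomial \eqref{tform}, with roots $\tau_k$. The equation
\begin{equation}\label{TU}
 t(\lambda)U(\lambda)=\Lambda^N\big[i^NU(\lambda-i)+i^{-N}U(\lambda+i)\big]
\end{equation}
has entire solutions $U_\pm$ such that
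$U_\pm(\lambda)\sim\Lambda^{\mp iN\lambda}/\prod_k\Gamma(1\mp i(\lambda-\tau_k))$
as $\Im\lambda\to\pm\infty$. They are holomorphic in the $t_j$, and of type
$N\pi/2$ locally uniformly in $t$. Their Wronskian is
\begin{equation}\label{wr}
 U_+(\lambda)U_-(\lambda+i)-U_+(\lambda+i)U_-(\lambda)
 =\Big(\frac{i}{\pi\Lambda}\Big)^{N}S(\lambda),\qquad
 S(\lambda)=\prod_{k=1}^N\sinh\pi(\lambda-\delta_k),
\end{equation}
for some numbers $\delta_k$ with $\sum_k\delta_k=0$.
\end{theorem}

We call the $\delta_k$ the \emph{exponents} of $t$. Suppose that they are
distinct modulo $i$. On each lattice $\delta_k+i\Z$, the functions $U_\pm$ are
non-zero solutions of the same recursion, with vanishing Wronskian. Hence
\begin{equation}\label{Phik}
 U_+=e^{i\Phi_k}\,U_-\quad\text{on }\delta_k+i\Z ,
\end{equation}
where $\delta_k$ and $\Phi_k$ are locally holomorphic functions of $t$. The
quantization conditions of \cite{Gut81,PasG92} are
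\begin{equation}\label{quant}
 e^{i\Phi_1}=\dots=e^{i\Phi_N}=:e^{i\varphi}.
\end{equation}
When they hold, we multiply $U_\pm$ by $e^{\mp i\varphi/2}$, which preserves
\eqref{wr}, and we keep the same notation. Then
\begin{equation}\label{Q}
 Q(\lambda)=\pi^{N/2}\,\frac{U_+(\lambda)-U_-(\lambda)}{i\,S(\lambda)}
\end{equation}
satisfies the hypotheses of Theorem~\ref{th-sov}. In particular $t$ is real.
Complex conjugation then exchanges $U_+$ and $U_-$, so that $\varphi$ is real
and $Q$ is real on $\R$. We always normalize $Q$ by \eqref{Q}.

Fix $0<\sigma<1/2$. A function $g$ is called \emph{admissible} if it is
holomorphic near the strip $|\Im\lambda|\le\sigma$ and is
$O(e^{\gamma|\Re\lambda|})$ in this strip for some $\gamma<2\pi$. For two
eigenstates with $Q$-functions $\widetilde Q$ and $Q$, the matrix element of
$\prod_ag(y_a)$ is, up to a constant independent of the states and of $g$,
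\begin{equation}\label{S}
 \mathbf S[g]=\frac1{(N-1)!}\int_{\R^{N-1}}m(y)
 \prod_{a=1}^{N-1}g(y_a)\,\widetilde Q(y_a)\,Q(y_a)\,dy_a .
\end{equation}
We write $\mathbf N[g]$ for this integral when $\widetilde Q=Q$. Thus
$\mathbf N[1]$ is the squared norm, and $g(\lambda)=e^{-i\omega\lambda}$ gives
the form factors of $e^{i\omega p_N}$.

\section{Statement of the main results}\label{s-res}

\subsection{Scalar products and norms at finite $N$}

Let $\mathcal J$ be the $N\times N$ matrix with all entries equal to $1$. For an
$N\times N$ matrix $\mathcal A$ we set
\begin{equation}\label{detp}
 {\det}'\mathcal A
 =\det_{1\le j,k<N}\big[\mathcal A_{jk}-\mathcal A_{jN}-\mathcal A_{Nk}+\mathcal A_{NN}\big]
 =\det(\mathcal A+\mathcal J)-\det\mathcal A .
\end{equation}
The second equality follows by subtracting the last row and column from the
others.

\begin{prop}\label{p-det}
Suppose that the exponents $\delta_k$ of $Q$ are distinct and satisfy
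$|\Im\delta_k|<\sigma$. Let $z_1,\dots,z_N$ be any distinct numbers, for instance
the exponents of $\widetilde Q$, and set
\[
 r_j^\pm(y)=\mp i\pi^{N/2}\,U_\pm(y)\,\widetilde Q(y)\prod_{l\ne j}(y-z_l).
\]
Then, for any admissible $g$,
\begin{equation}\label{Sdet}
 \mathbf S[g]=\frac{{\det}'\mathcal A}
 {\prod_{j<k}(z_j-z_k)\sinh\pi(\delta_j-\delta_k)},
\end{equation}
where
\begin{equation}\label{A}
 \mathcal A_{jk}=2i\,g(\delta_k)\,r_j^+(\delta_k)
 +\sum_\pm\int_{\R\pm i\sigma}g(y)\,r_j^\pm(y)
 \big[\coth\pi(y-\delta_k)-\coth\pi y\big]dy .
\end{equation}
\end{prop}

For the norm, the entries can be computed completely.

\begin{prop}[Gaudin formula]\label{p-gaudin}
For any eigenstate whose exponents are distinct modulo $i$,
\begin{equation}\label{gaudin}
 \mathbf N[1]=\frac{2^{N-1}}{\prod_{j<k}|\sinh\pi(\delta_j-\delta_k)|}\;
 \left|\det_{1\le j,k<N}\frac{\partial(\Phi_k-\Phi_N)}{\partial t_{j-1}}\right| .
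\end{equation}
In particular, such a solution of \eqref{quant} is non-degenerate.
\end{prop}

\begin{rem}
In the parametrization of \cite{NekS09,KozT10}, the $\Phi_k$ are the derivatives
of the Yang--Yang function with respect to the $\delta_k$. The determinant in
\eqref{gaudin} is then the Hessian of this function on the hyperplane
$\sum_k\delta_k=0$, times the Jacobian of the map $t\mapsto\delta$.
\end{rem}

\subsection{The thermodynamic limit}

Let $\psi=\Gamma'/\Gamma$, and define
\begin{equation}
 K(x)=\frac1\pi\Re\psi(1+ix),\qquad c=-\frac1\pi\log\Lambda .
\end{equation}
The limit is described by the integral equation of the asymptotic Bethe Ansatz,
\begin{equation}\label{rho}
 \rho(\lambda)=c+\int_{-B}^BK(\lambda-\mu)\rho(\mu)\,d\mu,\qquad
 \int_{-B}^B\rho(\mu)\,d\mu=1 .
\end{equation}

\begin{prop}\label{p-rho}
For each $\Lambda>0$, the system \eqref{rho} has a unique solution $(B,\rho)$
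with $B>0$. It depends continuously on $\Lambda$, and $B$ increases with
$\Lambda$. The function $\rho$, defined on $\R$ by \eqref{rho}, is even, analytic
and positive. Moreover, for all real $x$,
\begin{equation}\label{u}
 u(x):=\int_{-B}^B\log|x+\tfrac i2-\mu|\,\rho(\mu)\,d\mu-\log\Lambda>0 .
\end{equation}
\end{prop}

For an admissible $g$ without zeros on $[-B,B]$, we introduce the kernel
\begin{equation}\label{V}
 V_g(\lambda,\mu)=\sum_\pm\int_{\R\pm i\sigma}\frac{g(y)}{y-\lambda}
 \big[\coth\pi(y-\mu)-\coth\pi y\big]dy
\end{equation}
and the following difference of Fredholm determinants on $L^2(-B,B)$:
\begin{equation}\label{F}
 \mathcal F[g]=\det\Big[I+\frac{V_g(\lambda,\mu)+1}{4\pi g(\lambda)}\Big]
 -\det\Big[I+\frac{V_g(\lambda,\mu)}{4\pi g(\lambda)}\Big].
\end{equation}

\begin{theorem}\label{th-main}
Fix $\Lambda>0$. For $N$ large enough, the exponents of the ground state are
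distinct points of $[-B,B]$. As $N\to\infty$, the following holds.
\begin{enumerate}
\item For any smooth function $f$ on $[-B,B]$,
\begin{equation}\label{sumf}
 \sum_{j=1}^Nf(\delta_j)=N\int_{-B}^Bf\rho
 -\frac1{24N\rho(B)^2}\int_{-B}^Bf''\rho+O(N^{-3}).
\end{equation}
The ground state energy is given by the right-hand side with
$f(\lambda)=\lambda^2/2$.
\item We have $\mathcal F[1]\ge B/2\pi$, and
\begin{equation}\label{norm}
 \mathbf N[1]=\mathcal F[1]\,e^{-2\zeta'(-1)-\kappa}\;N^{1/6}\,(2\sqrt\pi)^N\,
 e^{-N^2\mathcal I}\,\big(1+o(1)\big).
\end{equation}
Here $\zeta$ is the Riemann zeta function, $\kappa$ is the explicit integral
\eqref{kappa}, and
\[
 \mathcal I=\frac12\int_{-B}^B\!\int_{-B}^B
 \log\big[(\lambda-\mu)\sinh\pi(\lambda-\mu)\big]\rho(\lambda)\rho(\mu)\,
 d\lambda\,d\mu .
\]
\item For any admissible $g$ without zeros on $[-B,B]$,
\begin{equation}\label{mult}
 \frac{\mathbf N[g]}{\mathbf N[1]}=\exp\Big(N\int_{-B}^B\rho\,\log g\Big)
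 \Big(\frac{\mathcal F[g]}{\mathcal F[1]}+o(1)\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Take $g_\omega(\lambda)=e^{-i\omega\lambda}$ in \eqref{mult}. The exponential
factor equals $1$ because $\rho$ is even. Since the ground state is invariant
under cyclic permutations of the particles, we obtain the following.

\begin{cor}[Momentum distribution]\label{cor}
In the normalized ground state, for any $n$ and for $|\Im\omega|<2\pi$,
\begin{equation}\label{mom}
 \lim_{N\to\infty}\big\langle e^{i\omega p_n}\big\rangle
 =\frac{\mathcal F[g_\omega]}{\mathcal F[1]} .
\end{equation}
Hence the law of $p_n$ converges, together with all its moments.
\end{cor}

\begin{rem}
For real $\omega$, \eqref{mom} is the one-particle density matrix at separation
$\omega$. As a check, the first two terms of the Fredholm series give
$\langle p_n^2\rangle=\frac{B^2}3-\frac{2B^3}{3\pi}+O(B^4)$ for small $B$. The
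same expansion follows from the energy by the Hellmann--Feynman theorem.
\end{rem}

\section{Computation of the scalar products}\label{s-fin}

\subsection{Proof of Proposition~\ref{p-det}}

The first step corresponds to Identity~1 of \cite{PeiT20}. We apply it to both
Vandermonde factors of $m(y)$. For $1\le j,k<N$, let
\begin{gather*}
 f_j(y)=\Big(\frac1{y-z_j}-\frac1{y-z_N}\Big)\prod_{l=1}^N(y-z_l),\\
 c_k(y)=\coth\pi(y-\delta_k)-\coth\pi(y-\delta_N),\qquad h_k(y)=c_k(y)S(y).
\end{gather*}
The functions $f_j$ and $h_k$ are entire, and $c_k$ is $i$-periodic and
$O(e^{-2\pi|\Re y|})$.

\begin{identity}\label{id}
With determinants of size $N-1$,
\begin{align*}
 \det[f_j(y_a)]&=\prod_{a<b}(y_b-y_a)\prod_{j<k\le N}(z_j-z_k),\\
 \det[h_k(y_a)]&=\prod_{a<b}\sinh\pi(y_b-y_a)\prod_{j<k\le N}\sinh\pi(\delta_j-\delta_k).
\end{align*}
\end{identity}

\begin{proof}
We have $f_j(y)=\frac{z_j-z_N}{y-z_j}\prod_{l<N}(y-z_l)$, and the same formula
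for $h_k$ with $\sinh\pi(\cdot)$ applied to each difference. It remains to use the
rational and hyperbolic Cauchy determinants.
\end{proof}

By Identity~\ref{id} and Andr\'eief's formula,
\begin{equation}\label{andr}
 \mathbf S[g]=\frac{\det_{1\le j,k<N}\int_\R g\,\widetilde Q\,Q\,f_j\,h_k\,dy}
 {\prod_{j<k}(z_j-z_k)\sinh\pi(\delta_j-\delta_k)} .
\end{equation}
The factor $S$ in $h_k$ cancels the denominator of \eqref{Q}, so that
\[
 \widetilde Q\,Q\,f_j\,h_k=\sum_\pm\big(r_j^\pm-r_N^\pm\big)\,c_k .
\]
The functions $r_j^\pm$ are entire and of type $0$, so contours can be shifted.
We first move the whole integral to $\R-i\sigma$. We then move the term with the
sign $+$ to $\R+i\sigma$. This crosses the simple poles of $c_k$ at $\delta_k$ and
$\delta_N$, with residues $1/\pi$ and $-1/\pi$. The $(j,k)$ entry in \eqref{andr}
becomes $\mathcal A_{jk}-\mathcal A_{jN}-\mathcal A_{Nk}+\mathcal A_{NN}$, in
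which the terms $\coth\pi y$ cancel. This proves \eqref{Sdet}. \qed

\subsection{Proof of Proposition~\ref{p-gaudin}}

We use a summation by parts of the kind employed in \cite{Smi98,CavGL19},
keeping track of the poles of $c_k$. Let a dot denote the derivative along a
variation $\dot t$ of degree at most $N-2$. The phases $e^{\mp i\varphi/2}$ in
$U_\pm$ are kept fixed. We claim that
\begin{equation}\label{var}
 \int_\R\dot t\,Q^2\,h_k\,dy=-2\,(\dot\Phi_k-\dot\Phi_N).
\end{equation}

Let $F=U_+-U_-$. It solves \eqref{TU} for all $t$, and $F=i\pi^{-N/2}SQ$ at the
eigenvalue. By Cauchy's estimate, $\dot F$ has type $N\pi/2$. Differentiating
\eqref{TU} and using \eqref{TQ}, we get
\begin{equation}\label{tele}
 \dot t\,F\,Q=\Lambda^N\big[G(\lambda)-G(\lambda+i)\big],\qquad
 G(\lambda)=i^NQ(\lambda)\dot F(\lambda-i)-i^{-N}Q(\lambda-i)\dot F(\lambda).
\end{equation}
The function $G$ is entire and of type $0$.

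Let us evaluate $G$ on the lattice $\delta_k+i\Z$. For $\delta$ in this lattice,
differentiating \eqref{Phik} gives
\[
 \dot F(\delta)=i\dot\Phi_k\,U_-(\delta)-\dot\delta_k\,F'(\delta).
\]
Moreover $Q(\delta)=-i\pi^{N/2}F'(\delta)/S'(\delta)$ and
$S'(\delta+i)=(-1)^NS'(\delta)$. The terms in $\dot\delta_k$ therefore cancel in
$G$, and
\[
 G(\delta+i)=\frac{i^{-N}\pi^{N/2}\,\dot\Phi_k}{S'(\delta)}
 \big[F'(\delta+i)U_-(\delta)-F'(\delta)U_-(\delta+i)\big].
\]
In \eqref{wr} we may replace $U_+$ by $F$, which vanishes on the lattice. The
derivative of \eqref{wr} at $\delta$ then shows that the bracket equals
$-(i/\pi\Lambda)^NS'(\delta)$. Hence
\[
 G=-\Lambda^{-N}\pi^{-N/2}\,\dot\Phi_k\quad\text{on }\delta_k+i\Z .
\]

We now multiply \eqref{tele} by $c_k$ and integrate along a horizontal line that
avoids the poles. As $c_k$ is $i$-periodic, the right-hand side is an integral of
$\Lambda^Nc_kG$ around a strip of height $1$. It equals
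$-2i\pi^{-N/2}(\dot\Phi_k-\dot\Phi_N)$. The integrand on the left is the entire
function $i\pi^{-N/2}\dot t\,Q^2h_k$, so the line can be moved to $\R$. This
proves \eqref{var}.

Finally, the second formula of Identity~\ref{id} and Andr\'eief's formula give
\[
 \mathbf N[1]\prod_{j<k}\sinh\pi(\delta_j-\delta_k)
 =\det_{1\le j,k<N}\int_\R y^{j-1}Q^2h_k\,dy .
\]
Using \eqref{var} with $\dot t=y^{j-1}$, and $\mathbf N[1]>0$, we obtain
\eqref{gaudin}. \qed

\section{Computation of the thermodynamic limit}\label{s-lim}

We first construct a solution of \eqref{quant} close to the one predicted by
\eqref{rho}, and show that it is the ground state. The use of convexity, and of
continuity in the coupling, goes back to Yang and Yang \cite{YanY66}. We then
take the limit in \eqref{Sdet}. We use the notation
\[
 P(x)=\frac1{\pi(1+x^2)},\qquad
 \theta(x)=-i\log\frac{\Gamma(1+ix)}{\Gamma(1-ix)},\qquad \theta(0)=0,
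\]
so that $\theta'=2\pi K$.

\subsection{Proof of Proposition~\ref{p-rho}}

The integral representation of $\psi$ gives
$K(x)=K(0)+\frac1\pi\int_0^\infty\frac{1-\cos xs}{e^s-1}ds$. Hence
\begin{equation}\label{neg}
 \iint K(x-x')\,d\xi(x)\,d\xi(x')\le0
\end{equation}
for any real measure $\xi$ with compact support and total mass $0$.

Fix $B>0$. By \eqref{neg}, the functional
$\int\rho^2-\iint K(\lambda-\mu)\rho(\lambda)\rho(\mu)$ is strictly convex and
coercive on $\{\rho\in L^2(-B,B):\int\rho=1\}$. Its unique critical point is its
minimizer. It is even, and it solves \eqref{rho} with $c$ replaced by the minimum
value $c(B)$. Rescaling the interval shows that $c(B)$ and $\rho$ are continuous
in $B$. The right-hand side of \eqref{rho} extends $\rho$ to an analytic function
on $\R$, which tends to $+\infty$ at infinity because
$K(x)\sim\frac1\pi\log|x|$.

By Poisson's formula, $\pi\,(P*K)(x)=\Re\psi(2+ix)$, that is, $P*K=K+P$.
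Convolving \eqref{rho} with $P$, we find
\begin{equation}\label{hole}
 \rho(\lambda)=\int_{|\mu|>B}P(\lambda-\mu)\rho(\mu)\,d\mu .
\end{equation}
If the minimum of $\rho$ on $\R$ were $\le0$, the right-hand side would be strictly
larger than this minimum at every point. This is absurd, so $\rho>0$.

The minimum $c(B)$ is non-increasing in $B$. It is strictly decreasing, since
otherwise the minimizer on some interval would vanish near its ends. As $B\to0$
we have $c(B)\ge\frac1{2B}-\max_{|x|\le2B}K(x)\to+\infty$. As $B\to\infty$, a
constant trial function gives $c(B)\to-\infty$. Hence $c(B)=c$ has a unique
solution, which is continuous and increasing in $\Lambda$.

It remains to prove \eqref{u}. Set
\begin{equation}\label{X}
 X(\lambda)=\int_0^\lambda\rho
 =c\lambda+\frac1{2\pi}\int_{-B}^B\theta(\lambda-\mu)\rho(\mu)\,d\mu .
\end{equation}
Since $\Im\theta(x+\frac i2)=\log|x+\frac i2|$, we have
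\[
 u(x)=2\pi\Im X(x+\tfrac i2)=2\pi\int_0^{1/2}\Re\rho(x+is)\,ds .
\]
This is positive by \eqref{hole}, because $\Re P>0$ in the strip
$|\Im\lambda|<1$. \qed

\subsection{The Baxter functions in terms of their exponents}

The following construction is due to Kozlowski and Teschner \cite{KozT10}. We
include a proof in the form that we need.

\begin{lemma}\label{l-nlie}
Let $\delta_1,\dots,\delta_N$ be real with zero sum. Set
$\vartheta(\lambda)=\prod_k(\lambda-\delta_k)$ and
$a(x)=\Lambda^{2N}|\vartheta(x+\frac i2)|^{-2}$, and suppose that $a\le1/4$ on
$\R$. Then the equation
\begin{equation}\label{nlie}
 \ell=\log\big(1+a\,e^{P*\ell}\big)
\end{equation}
has a unique solution with $0\le\ell\le\log2$. It depends smoothly on $\delta$ and
$\Lambda$, and satisfies $\ell\le2a$ and $|\partial\ell/\partial\delta_k|\le6a$.
For $\pm\Im\lambda>-1/2$, put
\begin{equation}\label{Uv}
 v_\pm(\lambda)=\exp\Big(\pm\int_\R\frac{\ell(x)}{x-\lambda\mp\frac i2}\,
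 \frac{dx}{2\pi i}\Big),\qquad
 U_\pm(\lambda)=\frac{\Lambda^{\mp iN\lambda}\,v_\pm(\lambda)}
 {\prod_k\Gamma(1\mp i(\lambda-\delta_k))} .
\end{equation}
These are the functions $U_\pm$ of Theorem~\ref{th-U} for a polynomial $t$ of the
form \eqref{tform}, which has exponents $\delta_k$ and satisfies
\begin{equation}\label{E}
 -t_{N-2}=\frac12\sum_k\delta_k^2+\frac1{2\pi}\int_\R\ell .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{nlie} preserves the set $0\le\ell\le\log2$. On this
set it is a contraction of ratio $1/3$ for the supremum norm. This gives
existence, uniqueness, smooth dependence and $\ell\le2a$. With
$\partial=\partial/\partial\delta_k$, we have
$\partial\ell=(1-e^{-\ell})(\partial\log a+P*\partial\ell)$ and
$|\partial\log a|\le2$. Hence $|\partial\ell|\le1$, and then
$|\partial\ell|\le6a$.

Both $\ell$ and $\ell'$ are $O(|x|^{-2N})$. Therefore $\log v_\pm$ are bounded and
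continuous on the closed half-planes $\pm\Im\lambda\ge-1/2$. For real $x$,
\[
 v_+(x-\tfrac i2)\,v_-(x+\tfrac i2)=e^{\ell(x)},\qquad
 v_+(x+\tfrac i2)\,v_-(x-\tfrac i2)=e^{(P*\ell)(x)} .
\]
By the reflection formula for $\Gamma$, the left-hand side of \eqref{wr} at
$\lambda=x-\frac i2$ equals
$(i/\pi\Lambda)^NS(\lambda)\,(e^\ell-ae^{P*\ell})$. Thus \eqref{nlie} is exactly
\eqref{wr} on this line. The function $U_-(\lambda+i)$ has no zeros for
$\Im\lambda\le-1/2$. Solving \eqref{wr} for $U_+(\lambda)$ therefore continues
$U_+$ downwards, strip by strip, to an entire function. The same holds for $U_-$
by conjugation, and \eqref{wr} then holds everywhere.

Define $t$ by \eqref{TU} with $U=U_+$. Since $S(\lambda-i)=(-1)^NS(\lambda)$, the
choice $U=U_-$ gives the same function. As $U_\pm$ has no zeros for
$\pm\Im\lambda>-1/2$, the function $t$ is entire. For $\pm\Im\lambda\ge1/2$ we have
\[
 t(\lambda)=\vartheta(\lambda)\frac{v_\pm(\lambda\mp i)}{v_\pm(\lambda)}
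 +\frac{\Lambda^{2N}v_\pm(\lambda\pm i)}{\vartheta(\lambda\pm i)\,v_\pm(\lambda)} .
\]
For $|\Im\lambda|\le1/2$, eliminating $U_+(\lambda-i)$ by \eqref{wr} gives
\[
 t(\lambda)=\frac{\vartheta(\lambda)}{v_+(\lambda)v_-(\lambda)}
 +\sum_\pm\frac{\Lambda^{2N}v_\pm(\lambda\pm i)}{\vartheta(\lambda\pm i)\,v_\pm(\lambda)} .
\]
Hence $t$ is a polynomial. On the real axis,
\[
 \log(v_+v_-)(\lambda)=\frac1{2\pi}\int\frac{\ell(x)\,dx}{(x-\lambda)^2+\frac14}
 \sim\frac1{2\pi\lambda^2}\int\ell\qquad(\lambda\to\infty).
\]
This gives \eqref{tform} and \eqref{E}.

Finally, \eqref{Uv} has the asymptotics required in Theorem~\ref{th-U}, because
$\sum\delta_k=\sum\tau_k=0$. These asymptotics determine $U_+$. Indeed, the
Wronskian of two such solutions is $2i$-periodic and tends to $0$ as
$\Im\lambda\to+\infty$, so it vanishes. Their ratio is then $i$-periodic and tends
to $1$. The same argument applies to $U_-$.
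\end{proof}

In this parametrization $U_+/U_-=e^{i\Phi}$ and $\Phi_k=\Phi(\delta_k)$, where
\begin{equation}\label{Phi}
 \Phi(\lambda)=2\pi Nc\,\lambda+\sum_{k=1}^N\theta(\lambda-\delta_k)
 +\frac1\pi\int_\R\frac{(\lambda-x)\,\ell(x)}{(\lambda-x)^2+\frac14}\,dx .
\end{equation}

\subsection{Solution of the quantization conditions}\label{s-solve}

Let $d:[-\frac12,\frac12]\to[-B,B]$ be the inverse of the function $X$ in
\eqref{X}, and set
\[
 \nu_j=\frac{2j-N-1}{2N},\qquad \delta^0_j=d(\nu_j).
\]
We look for a real vector $\delta$ which is \emph{odd}, meaning
$\delta_{N+1-j}=-\delta_j$, and which solves
\begin{equation}\label{bethe}
 \mathcal B_j(\delta):=\frac{\Phi(\delta_j)}{2\pi N}-\nu_j=0,\qquad j=1,\dots,N .
\end{equation}
The map $\mathcal B$ sends odd vectors to odd vectors. Any solution has distinct
components and satisfies \eqref{quant}. We shall use the midpoint rule
\begin{equation}\label{mid}
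 \frac1N\sum_jh(\nu_j)=\int_{-1/2}^{1/2}h
 -\frac{h'(\frac12)-h'(-\frac12)}{24N^2}+O(N^{-4}).
\end{equation}

Fix $\Lambda_1>0$. In the proof of existence, all constants are uniform for
$\Lambda\in(0,\Lambda_1]$. Indeed, for small $\Lambda$ we have $\rho\ge c+K(0)$ and
$u\ge-\log2\Lambda$. Together with Proposition~\ref{p-rho}, this gives an
$\varepsilon>0$ such that $\rho\ge\varepsilon$ and $u\ge\varepsilon$ on $\R$ for all
$\Lambda\le\Lambda_1$. Moreover $B$, $\rho'$, $d'$, $d''$ and $\int e^{-2u}$ are
uniformly bounded.

Let $\Omega$ be the convex set of odd vectors with $|\delta_j-\delta_j^0|\le r$ for
all $j$. For $r$ small and $N$ large, we have on $\Omega$
\[
 \frac1N\log|\vartheta(x+\tfrac i2)|-\log\Lambda\ \ge\ u(x)-r-O(N^{-1})
 \ \ge\ \frac{u(x)}2 ,
\]
since $\log|x+\frac i2-\mu|$ is $1$-Lipschitz in $\mu$. Hence
\begin{equation}\label{small}
 a\le e^{-Nu},\qquad \|a\|_\infty+\|a\|_{L^1}=O(e^{-\varepsilon N}).
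\end{equation}
Lemma~\ref{l-nlie} therefore applies. On the real axis, the last term of
\eqref{Phi} and its first derivatives in $\lambda$ and $\delta_k$ are
$O(e^{-\varepsilon N})$. Thus
\[
 \frac{\partial\mathcal B_j}{\partial\delta_k}
 =\mathbf 1_{j=k}\Big(c+\frac1N\sum_lK(\delta_j-\delta_l)\Big)
 -\frac{K(\delta_j-\delta_k)}N+O(e^{-\varepsilon N}).
\]
The parenthesis equals $\rho(\delta_j^0)+O(r+N^{-1})$. By \eqref{neg}, the second
term defines a non-negative quadratic form on vectors with zero sum. Decreasing
$r$ if necessary, we obtain, for the Euclidean scalar product,
\begin{equation}\label{mono}
 \big\langle\mathcal B(\delta)-\mathcal B(\delta'),\delta-\delta'\big\rangle
 \ge\frac\varepsilon2\,\|\delta-\delta'\|^2,\qquad\delta,\delta'\in\Omega .
\end{equation}

By \eqref{X} and the bound on $d''$, the midpoint rule gives
$\mathcal B_j(\delta^0)=O(N^{-2})$, so that $\|\mathcal B(\delta^0)\|=O(N^{-3/2})$.
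By \eqref{mono}, $\mathcal B$ then points outwards on a sphere of radius
$O(N^{-3/2})$ centred at $\delta^0$. It has a zero inside this sphere by Brouwer's
theorem, and this zero is unique in $\Omega$. By the implicit function theorem,
it is continuous in $\Lambda\in(0,\Lambda_1]$. From now on $\delta$ denotes this
solution.

At fixed $\Lambda$ we need one more order. Set
\begin{equation}\label{eta}
 \chi=\frac{\rho'}{24\rho(B)^2},\qquad \eta=\frac\chi\rho\circ d,\qquad
 \delta_j^1=\delta^0_j+\frac{\eta(\nu_j)}{N^2} .
\end{equation}
By \eqref{mid}, with $\lambda=\delta_j^0$,
\[
 N^2\mathcal B_j(\delta^1)=\chi(\lambda)-\int_{-B}^BK(\lambda-\mu)\chi(\mu)\,d\mu
 +\frac{K(\lambda-B)-K(\lambda+B)}{24\rho(B)}+O(N^{-2}).
\]
The explicit terms add up to zero, as one sees by differentiating \eqref{rho} and
integrating by parts. Hence \eqref{mono} gives
$\|\delta-\delta^1\|=O(N^{-7/2})$, and so
\begin{equation}\label{err}
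 \sum_j|\delta_j-\delta_j^1|=O(N^{-3}).
\end{equation}
In particular $\delta_j\in[-B,B]$ for large $N$. Applying \eqref{mid} once more,
\[
 \sum_jf(\delta_j)=N\int_{-B}^Bf\rho-\frac{f'(B)-f'(-B)}{24N\rho(B)}
 +\frac1N\int_{-B}^Bf'\chi+O(N^{-3}).
\]
An integration by parts turns this into \eqref{sumf}. The statement on the energy
follows from \eqref{E} and \eqref{small}.

\subsection{Identification with the ground state}

Fix $N$ large enough for the construction above to apply on $(0,\Lambda_1]$. By
Theorem~\ref{th-sov}, formula \eqref{E} defines an eigenvalue $E(\Lambda)$ of $H$,
which is continuous in $\Lambda$. Let $E_1<E_2$ be the two lowest eigenvalues of
$H$. They are continuous as well, because
$H_\Lambda\le H_{\Lambda'}\le(\Lambda'/\Lambda)^2H_\Lambda$ for
$\Lambda\le\Lambda'$. The set on which $E=E_1$ is therefore open and closed in
$(0,\Lambda_1]$. It suffices to show that $E<E_2$ for small $\Lambda$.

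Let $L=-2\log\Lambda=2\pi c$ tend to infinity. The $\delta_j$ are bounded and
$\int\ell=O(\Lambda^{2N})$. So \eqref{bethe} gives first $\delta_j=O(1/L)$, and then
$L\delta_j\to2\pi\nu_j$. Hence
\[
 L^2E\longrightarrow e_1:=2\pi^2\sum_j\nu_j^2 .
\]

On the other hand, let us write $q_n=L(w_n-n)$ and $w_{N+1}=w_1+N$. Then
\[
 L^2H=-\frac12\Delta_w+L^2\sum_{n=1}^Ne^{-L(w_{n+1}-w_n)} .
\]
Modulo translations, the region $\Sigma=\{w_1<\dots<w_N<w_1+N\}$ is a simplex. The
function $\prod_{j<k}\sin\frac\pi N(w_k-w_j)$ is positive in $\Sigma$, vanishes on
its boundary, and is proportional to $\det[e^{2\pi i\nu_jw_k}]$. Thus $e_1$ is the
lowest Dirichlet eigenvalue of $-\frac12\Delta$ on $\Sigma$. Let $e_2>e_1$ be the
next one.

Consider a sequence $L\to\infty$ along which $L^2E_2$ is bounded. The first two
normalized eigenfunctions are then bounded in $H^1$, and their mass outside any
neighbourhood of $\overline\Sigma$ tends to $0$. By Rellich's theorem, a
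subsequence converges in $L^2$, and weakly in $H^1$, to an orthonormal pair in
$H^1_0(\Sigma)$. The min-max principle gives $\liminf L^2E_2\ge e_2>e_1$.

Hence $E=E_1$ on $(0,\Lambda_1]$, and the state of Section~\ref{s-solve} is the
ground state. This proves the first assertion and item~1 of
Theorem~\ref{th-main}.

\subsection{The limit of the determinant}

We apply Proposition~\ref{p-det} with $\widetilde Q=Q$ and $z_j=\delta_j$. Let
$Y=v_+v_-$ and $Z=e^{i(\Phi-\varphi)}$. By \eqref{Uv} and the reflection formula,
$U_+U_-=YS/(\pi^N\vartheta)$. Therefore
\[
 r_j^\pm(y)=\frac{Y(y)\,\big(1-Z(y)^{\pm1}\big)}{y-\delta_j} .
\]
Since $Z(\delta_k)=1$, the first term of \eqref{A} is diagonal. It equals
$\mathbf 1_{j=k}\,b_j$, where
\begin{equation}\label{b}
 b_j=2\,g(\delta_j)\,Y(\delta_j)\,\Phi'(\delta_j)
 =4\pi N\,g(\delta_j)\,\rho(\delta_j^0)\,\big(1+O(N^{-2})\big).
\end{equation}
Here we have used \eqref{mid}, \eqref{small} and \eqref{err}.

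By \eqref{small}, $v_\pm=1+O(e^{-\varepsilon N})$ uniformly for
$|\Im y|\le\sigma$. The function
\[
 \Lambda^{-2iNy}\prod_k\frac{\Gamma(1+i(y-\delta_k))}{\Gamma(1-i(y-\delta_k))}
\]
is holomorphic and bounded for $0\le\Im y\le1/2$. Its modulus is $1$ on $\R$ and
$\sqrt{a(\Re y)}$ on $\R+\frac i2$. By the three lines theorem,
$Z=O(e^{-\sigma\varepsilon N})$ on $\R+i\sigma$. By conjugation, the same bound
holds for $Z^{-1}$ on $\R-i\sigma$. Hence, uniformly in $j$ and $k$,
\begin{equation}\label{Aas}
 \mathcal A_{jk}=\mathbf 1_{j=k}\,b_j+V_g(\delta_j,\delta_k)
 +O(e^{-\sigma\varepsilon N}).
\end{equation}

We divide the row $j$ by $b_j$ and expand the two determinants of \eqref{detp} in
principal minors. For any continuous function $h$,
\[
 \sum_j\frac{h(\delta_j)}{b_j}\longrightarrow
 \int_{-B}^B\frac{h(\lambda)\,d\lambda}{4\pi g(\lambda)} .
\]
So the term of order $n$ is a Riemann sum for the corresponding term of the
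Fredholm series. By Hadamard's inequality it is at most $C^nn^{n/2}/n!$, uniformly
in $N$. Dominated convergence gives
\begin{equation}\label{detlim}
 {\det}'\mathcal A=\big(\mathcal F[g]+o(1)\big)\prod_{j=1}^Nb_j .
\end{equation}

Let us bound $\mathcal F[1]$ from below. For $g=1$ we can move the lines in
\eqref{V} to $\R\pm\frac i2$, which gives
\[
 \partial_\mu V_1(\lambda,\mu)=-2\pi\int_\R
 \frac{x-\lambda}{(x-\lambda)^2+\frac14}\,\frac{dx}{\cosh^2\pi(x-\mu)} .
\]
We use the classical formula
$\psi(z+\frac12)=\frac\pi2\int_\R\frac{\log(z+ix)}{\cosh^2\pi x}dx$, valid for
$\Re z>0$, together with $V_1(\lambda,0)=0$. This yields
\[
 V_1(\lambda,\mu)=-4\pi K(\lambda-\mu)+4\pi K(\lambda).
\]
The last term does not contribute to ${\det}'$. By \eqref{neg}, the first one is a
non-negative form on vectors with zero sum. Consequently
\[
 {\det}'\big[\mathbf 1_{j=k}b_j+V_1(\delta_j,\delta_k)\big]
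 \ge{\det}'\big[\mathbf 1_{j=k}b_j\big]=\prod_jb_j\,\sum_j\frac1{b_j} .
\]
The limit \eqref{detlim} applies to the left-hand side as well, and
$\sum_j1/b_j\to B/2\pi$. Hence $\mathcal F[1]\ge B/2\pi$.

The denominator of \eqref{Sdet} does not depend on $g$. So \eqref{b} and
\eqref{detlim} give
\[
 \frac{\mathbf N[g]}{\mathbf N[1]}=\prod_jg(\delta_j)\,
 \Big(\frac{\mathcal F[g]}{\mathcal F[1]}+o(1)\Big).
\]
Together with \eqref{sumf} for $f=\log g$, this proves item~3.

\subsection{The limit of the prefactor}

It remains to estimate
$D_N=\prod_{j<k}(\delta_j-\delta_k)\sinh\pi(\delta_j-\delta_k)$. For
$\nu,\nu'\in[-\frac12,\frac12]$, write $\Delta=d(\nu)-d(\nu')$ and define
\[
 W(\nu,\nu')=\log\frac{\Delta\sinh\pi\Delta}{(\nu-\nu')^2},\qquad
 W_1(\nu,\nu')=\big(\eta(\nu)-\eta(\nu')\big)\Big(\frac1\Delta+\pi\coth\pi\Delta\Big),
\]
with $\eta$ as in \eqref{eta}. Both functions are smooth on the closed square,
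since $d'>0$. The constant in \eqref{norm} is
\begin{equation}\label{kappa}
 \kappa=\int_{-1/2}^{1/2}\!\int_{-1/2}^{1/2}
 \Big(\frac{W_1}2-\frac{\partial_\nu^2W}{24}\Big)\,d\nu\,d\nu' .
\end{equation}

We have $|\delta_j^1-\delta_k^1|\ge C^{-1}|j-k|/N$. So by \eqref{err}, replacing
$\delta$ by $\delta^1$ changes $\log D_N$ by $O(N^{-2}\log N)$. Therefore
\[
 \log D_N=2\sum_{j<k}\log\frac{k-j}N
 +\sum_{j<k}\Big(W+\frac{W_1}{N^2}\Big)(\nu_j,\nu_k)+o(1).
\]
The asymptotics of the Barnes function, whose value at $N+1$ is
$\prod_{j<k}(k-j)$, give for the first term
\[
 -\frac32N^2+N\log(2\pi N)-\frac16\log N+2\zeta'(-1)+o(1).
\]
For the second term, we apply \eqref{mid} in both variables and subtract the
diagonal, on which $W(\nu,\nu)=\log\pi-2\log\rho(d(\nu))$. We obtain
\[
 \frac{N^2}2\iint W+\kappa-\frac N2\log\pi+\sum_j\log\rho(\delta_j^0)+o(1).
\]
Since $\iint\log|\nu-\nu'|=-\frac32$, we have
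$\frac12\iint W-\frac32=\mathcal I$. Hence
\[
 D_N=e^{N^2\mathcal I}\,\big(2\sqrt\pi\,N\big)^N\,N^{-1/6}\,
 e^{2\zeta'(-1)+\kappa}\prod_j\rho(\delta_j^0)\,\big(1+o(1)\big).
\]
Dividing \eqref{detlim} for $g=1$ by $D_N$ and using \eqref{b}, we obtain
\eqref{norm}. This completes the proof of Theorem~\ref{th-main}. \qed

\section{Conclusion}

We have shown that the SoV integrals of the closed Toda chain can be rewritten as
determinants labelled by the Floquet exponents, and that the norm is the Jacobian
of the quantization conditions. For the ground state, at any coupling, this
representation gives the large-$N$ behaviour of the norm and of the
multiplicative observables of the separated variables, among them the momentum
distribution.

Two questions are not settled here. The first is the large-$N$ behaviour of form
factors between different states. Proposition~\ref{p-det} applies to them, with a
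Cauchy-type matrix in place of the diagonal term, but we have not carried out
the asymptotic analysis. The second is the extension to thermal states, which
would require control of the exponents for arbitrary quantum numbers.

\end{document}
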